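\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbf{RP}^{[\infty]}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Infinite polynomial patterns in piecewise syndetic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on Qiu's saturation theorem, we show that for almost every time, in the sense of piecewise syndeticity, a polynomial configuration lifts from the maximal $\infty$-step pro-nilfactor of a minimal system to the system itself, even when the time and the base point are tied together by a nilpotent constraint.

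We apply this to the polynomial sumset problem of Kra, Moreira, Richter and Robertson, whose density form is known to fail in the integers. If $p_1,\ldots,p_m\in\Z[x]$ vanish at $0$, then every piecewise syndetic set, and hence one colour of any finite colouring of $\N$, contains
\[
\{t+b_j+p_s(b_i):\ i<j,\ 1\le s\le m\}
\]
for some integer $t$ and some sequence $b_1<b_2<\cdots$. We determine all patterns in two variables with this property, and we obtain patterns in any number of variables, such as $t+b_k+b_ib_j$.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the combinatorial problem and its history. We then state the dynamical theorem that solves it and sketch the arguments.

\subsection{Sumset problems}\

Kra, Moreira, Richter and Robertson \cite{KMRR24} proved a conjecture of Erd\H{o}s: a set of positive upper Banach density contains $\{t+b_i+b_j:i<j\}$ for some $t$ and some sequence $b_1<b_2<\cdots$. Longer sums were treated in \cite{KMRR26}, and general linear patterns by Hern\'andez \cite{Her}. In \cite{KMRR25} the first four authors asked for polynomial versions, which would be infinite forms of the theorems of Furstenberg--S\'ark\"ozy and Bergelson--Leibman \cite{BL96}. The basic case is the pattern
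\begin{equation}\label{basic}
\{b_j,\ b_j+b_i^2:\ i<j\}.
\end{equation}

The two most direct formulations fail in the integers. Ackelsberg \cite{A1} found sets of upper Banach density arbitrarily close to $1$ that contain no translate of $\{b_j+b_i^2:i<j\}$. It is also known that some finite colouring of $\N$ has no monochromatic set \eqref{basic}; see \cite{A2} and Remark \ref{shift}. In contrast, Ackelsberg \cite{A2} proved both statements for \eqref{basic} over $\mathbb Q$.

In the integers this leaves the formulation with colourings and a translation. Recall that a set is \emph{syndetic} if it has bounded gaps, \emph{thick} if it contains arbitrarily long intervals, and \emph{piecewise syndetic} if it contains the intersection of a syndetic set and a thick set. In any finite colouring of $\N$ some colour is piecewise syndetic.

\begin{ques}\label{Q}
For which $F_1,\ldots,F_m\in\Z[x,y]$ does every piecewise syndetic subset of $\N$ contain a translate of $\{F_s(b_i,b_j):i<j,\ 1\le s\le m\}$ for some sequence $b_1<b_2<\cdots$ in $\N$? In particular, does every finite colouring of $\N$ admit a monochromatic translate of a set \eqref{basic}?
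\end{ques}

A single form $y+p(x)$ is easily handled, since the translation can be chosen last. If two unrelated sequences are allowed, then patterns $c_j+p_s(b_i)$ come from iterating the polynomial van der Waerden theorem; see \cite{BJM} for much more in that direction. The difficulty is to treat several forms with one sequence. As far as we know, this was open already for \eqref{basic}.

Polynomials are \emph{jointly intersective} if they have a common root modulo every positive integer. We answer Question \ref{Q} as follows.

\begin{Maintheorem}\label{A}
Let $F_1,\ldots,F_m\in\Z[x,y]$ have positive degree in $y$. The following are equivalent.
\begin{enumerate}
\item For every piecewise syndetic $A\subset\N$ there are $t\in\Z$ and $b_1<b_2<\cdots$ in $\N$ such that $t+F_s(b_i,b_j)\in A$ for all $i<j$ and all $s$.
\item There is $\kappa\in\N$ with $F_s(x,y)=\kappa y+p_s(x)$ for all $s$, and the polynomials $p_s-p_1$ are jointly intersective.
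\end{enumerate}
\end{Maintheorem}

\begin{cor}
Let $p_1,\ldots,p_m\in\Z[x]$ vanish at $0$. For every finite colouring of $\N$ there are $t\in\Z$ and $b_1<b_2<\cdots$ such that all the numbers $t+b_j$ and $t+b_j+p_s(b_i)$, $i<j$, have the same colour.
\end{cor}

The method also gives patterns in more variables.

\begin{Maintheorem}\label{B}
Let $\cP$ be a finite set of polynomials with integer coefficients, where each $P\in\cP$ has variables $x_1,\ldots,x_r$, $r=r(P)\geq1$, and is divisible by $x_r$. For every piecewise syndetic $A\subset\N$ there are $t\in\Z$ and $b_1<b_2<\cdots$ in $\N$ such that $t+b_j\in A$ for all $j$ and
\[
t+b_j+P(b_{i_1},\ldots,b_{i_r})\in A\qquad\text{for all }P\in\cP\text{ and }i_1<\cdots<i_r<j .
\]
\end{Maintheorem}

For instance, given $k$, the set $A$ contains all the numbers $t+b_j+b_{i_1}^{e_1}\cdots b_{i_r}^{e_r}$ with $i_1<\cdots<i_r<j$ and $1\le r,e_1,\ldots,e_r\le k$. Theorem \ref{B} is not a classification: we do not decide what happens without the divisibility assumption.

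\subsection{Topological characteristic factors}\

Let $(X,T)$ be minimal and let $\pi:X\to X_\infty$ be its maximal $\infty$-step pro-nilfactor. Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} showed that $X_\infty$ governs the arithmetic progressions of $X$. Qiu extended this to polynomials. We quote his theorem in the equivalent form \cite[Theorem 1.1]{GKLMRR}, which needs no almost one to one modification. The interior of a set $E$ is written $E^\circ$.

\begin{theorem}[Qiu {\cite[Theorem B]{Qiu}}]\label{qiu}
Let $h_0,\ldots,h_d\in\Z[x]$ be distinct and vanish at $0$. Let $V_0,\ldots,V_d\subset X$ be open with $\bigcap_i(\pi V_i)^\circ\ne\emptyset$. Then $\bigcap_iT^{-h_i(n)}V_i\ne\emptyset$ for some $n\in\Z$.
\end{theorem}

Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson \cite{GKLMRR} deduced that the polynomial return times in $X$ and in $X_\infty$ differ by a set that is not piecewise syndetic. See \cite{Kou} for a refinement.

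These results say nothing about where the base point of the configuration lies. We need it to satisfy a condition that changes with the time. The admissible conditions are the subsets of $\Z^2$ \emph{of nil type}. They are defined in Subsection \ref{nil}, and they include the sets of visits of two-parameter polynomial orbits to open subsets of a nilsystem. For an open set $V\subset X$ put
\[
V^+=\pi^{-1}\big((\pi V)^\circ\big).
\]

\begin{Maintheorem}\label{C}
Let $(X,T)$ be minimal, $a\in X$, and let $\cN\subset\Z^2$ be of nil type. Let $q_0=0,q_1,\ldots,q_d\in\Z[x]$ have pairwise non-constant differences. For open sets $V_0,\ldots,V_d\subset X$ define
\[
R(V_0,\ldots,V_d)=\big\{b\in\Z:\ \exists c\in\Z,\ (b,c)\in\cN\text{ and }T^{c+q_i(b)}a\in V_i\text{ for all }i\big\}.
\]
Then $R(V_0^+,\ldots,V_d^+)\setminus R(V_0,\ldots,V_d)$ is not piecewise syndetic.
\end{Maintheorem}

The case $\cN=\Z^2$ is the theorem of \cite{GKLMRR} just mentioned.

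\subsection{Strategy of the proofs}\

Consider \eqref{basic}. Suppose that $A=\{n:T^na\in U\}$ for a point $a$ of a minimal system. Once $b_1,\ldots,b_n$ are chosen, the next term $b$ must satisfy
\[
T^ba\in W_n:=U\cap T^{-b_1^2}U\cap\cdots\cap T^{-b_n^2}U,
\]
and $W_n\cap T^{-b^2}U$ must remain non-empty. The sets $W_n$ shrink, so a careless choice blocks a later step.

We borrow the remedy from Qiu's induction \cite[Section 4]{Qiu}. There a configuration is lifted from $X_\infty$ while a list of auxiliary conditions is kept in $X_\infty$, and these conditions guarantee that the next lift exists. Our auxiliary conditions record that, in $X_\infty$, the pattern can be continued by giving \emph{all} later terms one common value $c$. At each step $b=c$ is then a solution in $X_\infty$. Theorem \ref{C} turns it into a true term $b_{n+1}$ together with a new value of $c$.

To prove Theorem \ref{C} we apply Theorem \ref{qiu} in a joining of $X$ with the system that defines $\cN$. We do so along a long finite IP set of times, one of which must respect the constraint. Qiu treats his auxiliary conditions in the linear case in the same way. The counting argument at the end is from \cite{GKLMRR}.

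\subsection{The organization of the paper}\

Section \ref{pre} collects the tools. Section \ref{S3} derives Theorems \ref{A} and \ref{B} from Theorem \ref{C}, and Section \ref{S4} proves Theorem \ref{C}.

\section{Preliminaries}\label{pre}

\subsection{Topological dynamical systems}\

A \emph{system} $(X,T)$ is a homeomorphism of a compact metric space. All metrics are written $\rho$, and $N(x,V)=\{n\in\Z:T^nx\in V\}$. In a minimal system $N(x,V)$ is syndetic for every non-empty open $V$. For $\kappa\in\N$, a minimal system is a finite union of clopen $T^\kappa$-minimal sets.

A factor map between minimal systems is \emph{semi-open}: the image of a non-empty open set has non-empty interior. In particular, $V\cap V^+$ is dense in $V$.

\subsection{Finite IP sets}\

For $n_1,\ldots,n_r$ in $\Z$ or $\Z^D$ and $\emptyset\ne\alpha\subset\{1,\ldots,r\}$, write $n_\alpha=\sum_{i\in\alpha}n_i$. The set of all $n_\alpha$ is an \emph{$\IP_r$ set}. Zero and repeated generators are allowed. A subset of $\Z$ is $\IP_r^*$ if it meets every $\IP_r$ set.

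Let $\cF$ be the family of sets that contain an $\IP_r$ set for every $r$. Let $\cF^*$ be the family of sets that are $\IP^*_r$ for some $r$.

The finite unions theorem \cite{GRS} says that for all $k,s$ there is $r$ with the following property. In any $k$-colouring of the non-empty subsets of $\{1,\ldots,r\}$, there are $s$ disjoint sets all of whose non-empty unions have the same colour.

\begin{lemma}\label{ip}
\begin{enumerate}
\item For all $s,r'$ there is $r$ such that the intersection of an $\IP_r$ set and an $\IP_s^*$ set contains an $\IP_{r'}$ set.
\item If $E\in\cF$ and $E'\in\cF^*$, then $E\cap E'\in\cF$. The family $\cF^*$ is closed under finite intersections.
\item Members of $\cF^*$ are syndetic, and $\kappa\Z\in\cF^*$ for every $\kappa\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), colour $\alpha$ according to whether $n_\alpha$ lies in the $\IP_s^*$ set, and take $\max(s,r')$ disjoint sets with monochromatic unions. Part (2) follows from (1).

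A thick set contains $\IP_r$ sets for all $r$, so the complement of a member of $\cF^*$ is not thick. Finally, among any $\kappa$ integers some non-empty subfamily has sum divisible by $\kappa$.
\end{proof}

\subsection{Regional proximality of higher order}\

For a minimal system $(X,T)$, the relation $\RP(X)=\bigcap_d\mathbf{RP}^{[d]}(X)$ is a closed invariant equivalence relation \cite{HKM,SY}. The quotient $X_\infty=X/\RP(X)$ is an inverse limit of minimal nilsystems \cite[Theorem 3.6]{DDMSY}. We use only the following description of the relation, which is trivial when $x=x'$.

\begin{prop}[{\cite{SY}, \cite[Proposition 8.1.5]{HSY}}]\label{rp}
In a minimal system, $(x,x')\in\RP(X)$ if and only if $N(x,V)\in\cF$ for every neighbourhood $V$ of $x'$.
\end{prop}

\subsection{Nilsystems and sets of nil type}\label{nil}\

A \emph{nilrotation} is a translation of a nilmanifold $L/\Gamma$, where $L$ is a nilpotent Lie group and $\Gamma$ is discrete and cocompact. Minimality is not assumed.

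\begin{definition}
A homeomorphism $\tau$ of a compact metric space $\Omega$ is \emph{nil-recurrent} if for every $\varepsilon>0$ there is $s$ such that $\{n:\rho(\tau^ny,y)<\varepsilon\}$ is $\IP_s^*$ for all $y\in\Omega$.

A set $\cN\subset\Z^2$ is \emph{of nil type} if
\[
\cN=\{(b,c):\sigma^b\tau^cy\in O\},
\]
where $\sigma,\tau$ are commuting nil-recurrent homeomorphisms of some $\Omega$, $y\in\Omega$, and $O\subset\Omega$ is open.
\end{definition}

The next fact is known (see \cite{BL18}). We recall why $s$ does not depend on the point.

\begin{lemma}\label{nilrec}
Nilrotations are nil-recurrent.
\end{lemma}

\begin{proof}
Let $\tau$ be a translation of a $k$-step nilmanifold, and suppose that the property fails for some $\varepsilon$. Fix $\delta>0$, and cover the nilmanifold by finitely many sets of diameter less than $\delta$. By the finite unions theorem there are $y$ and $n_1,\ldots,n_{k+1}$ such that all the points $\tau^{n_\alpha}y$ lie in one of these sets and are at distance at least $\varepsilon$ from $y$.

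Letting $\delta\to0$, we find $y\ne z$ such that $(y,z,\ldots,z)$ is a limit of parallelepipeds of dimension $k+1$. The Host--Kra cubes of dimension $k+1$ form a closed set containing these parallelepipeds, and each vertex of such a cube is determined by the others \cite[Chapter 12]{HK}. Since $(z,\ldots,z)$ is also a cube, this is a contradiction.
\end{proof}

We use Leibman's linearization of polynomial orbits \cite{Le}. Let $T$ be a nilrotation of $Y$, $z\in Y$ and $Q\in\Z[x_1,\ldots,x_k]$. Then there are commuting nilrotations $\tau_1,\ldots,\tau_k$ of a nilmanifold $\Omega$, a point $y\in\Omega$ and a continuous map $\eta:\Omega\to Y$ with
\[
T^{Q(n_1,\ldots,n_k)}z=\eta(\tau_1^{n_1}\cdots\tau_k^{n_k}y).
\]

\begin{lemma}\label{niltype}
Let $T$ be a nilrotation of $Y$, $z\in Y$, $O\subset Y$ open, and $\kappa\in\N$.
\begin{enumerate}
\item For $Q_1,\ldots,Q_l\in\Z[x]$, the set $\{c:T^{Q_j(c)}z\in O\text{ for all }j\}$ is the set of visits of a point to an open set under a nilrotation.
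\item For $Q_1,\ldots,Q_l\in\Z[x_1,x_2]$, the set $\{(b,\kappa c):T^{Q_j(b,c)}z\in O\text{ for all }j\}$ is of nil type.
\end{enumerate}
\end{lemma}

\begin{proof}
Linearize each $Q_j$ and take the product of the resulting systems. This gives (1). By Lemma \ref{nilrec} it also gives (2) for $\kappa=1$, say with data $\Omega,\sigma,\tau,y,O_1$.

For general $\kappa$ let $\Omega'=\Omega\times\{0,\ldots,\kappa-1\}$ and $\sigma'=\sigma\times\mathrm{id}$. Define $\tau'(w,j)=(w,j+1)$ for $j<\kappa-1$, and $\tau'(w,\kappa-1)=(\tau w,0)$. These maps commute. Since $\tau'^{\kappa}=\tau\times\mathrm{id}$, Lemma \ref{ip}(1) and (3) show that $\tau'$ is nil-recurrent. Now use the point $(y,0)$ and the open set $O_1\times\{0\}$.
\end{proof}

\subsection{Polynomial recurrence}\

The first result is the form that the polynomial Hales--Jewett theorem takes in minimal systems.

\begin{theorem}[Bergelson--Leibman \cite{BL99}]\label{phj}
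Let $(W,S)$ be minimal, $G\subset W$ non-empty and open, and let $Q_1,\ldots,Q_l\in\Z[x_1,\ldots,x_D]$ vanish at $0$. There is $r$ such that every $\IP_r$ set in $\Z^D$ contains a vector $v$ with $G\cap\bigcap_jS^{-Q_j(v)}G\ne\emptyset$.
\end{theorem}

The second follows from the measure-theoretic theorem of \cite{BLL}, applied to an invariant measure, which has full support.

\begin{theorem}[Bergelson--Leibman--Lesigne]\label{bll}
Let $(Y,T)$ be minimal and $O\subset Y$ non-empty and open. If $p_1,\ldots,p_m\in\Z[x]$ and the polynomials $p_s-p_1$ are jointly intersective, then $\bigcap_sT^{-p_s(c)}O\ne\emptyset$ for some $c\in\Z$.
\end{theorem}

\subsection{A lemma on joinings}\

\begin{lemma}\label{join}
Let $(X,T)$ be minimal and let $\tau$ be a nil-recurrent homeomorphism of $\Omega$. Let $W$ be the orbit closure of a point of $X\times\Omega$ under $T\times\tau$. Then $W$ is minimal. If $(x,y)\in W$ and $(x,x')\in\RP(X)$, then $(x',y)\in W$ and $\big((x,y),(x',y)\big)\in\RP(W)$.
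\end{lemma}

\begin{proof}
Every point of $\Omega$ is $\IP^*$-recurrent, hence distal. A distal point paired with a uniformly recurrent point is uniformly recurrent \cite[Theorem 9.11]{Fu}. So $W$ is minimal.

Let $V$ and $O$ be neighbourhoods of $x'$ and $y$. By Proposition \ref{rp} and Lemma \ref{ip}(2),
\[
N\big((x,y),V\times O\big)=N(x,V)\cap N(y,O)\in\cF .
\]
Hence $(x',y)\in W$, and Proposition \ref{rp} applied in $W$ gives the last assertion.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B} assuming Theorem \ref{C}}\label{S3}

One proposition gives both Theorem \ref{B} and the sufficiency in Theorem \ref{A}. In it, each $P\in\cP$ has integer coefficients and a specified number $r(P)\ge0$ of variables. The only member allowed with $r(P)=0$ is the zero polynomial, and the notation $0\in\cP$ refers to this member.

\begin{prop}\label{main}
Let $\cP$ be finite and non-empty, let $\kappa\in\N$, and put
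\[
\mathcal Q=\{P(u,\cdot):\ P\in\cP,\ r(P)\ge1,\ u\in\Z^{r(P)-1}\}\subset\Z[x].
\]
Assume the following.
\begin{enumerate}
\item[(a)] Distinct members of $\mathcal Q\cup\{0\}$ have non-constant difference. If $0\in\mathcal Q$, then $0\in\cP$.
\item[(b)] The polynomials $P(x,\ldots,x)-P'(x,\ldots,x)$, for $P,P'\in\cP$, are jointly intersective.
\end{enumerate}
Then for every piecewise syndetic $A\subset\N$ there are $t\in\Z$ and $b_1<b_2<\cdots$ in $\N$ such that
\[
t+\kappa b_j+P(b_{i_1},\ldots,b_{i_{r(P)}})\in A\qquad\text{for all }P\in\cP\text{ and }i_1<\cdots<i_{r(P)}<j .
\]
\end{prop}

\begin{proof}
Let $T$ be the shift on $\{0,1\}^\Z$, so that $(Tx)(n)=x(n+1)$, and let $a^*=1_A$. Since $A$ is piecewise syndetic, the forward limit set of $a^*$ contains a point in which the symbol $1$ occurs with bounded gaps. It therefore contains a minimal set $X$ for which $U=\{x\in X:x(0)=1\}$ is non-empty.

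By the Auslander--Ellis theorem \cite[Chapter 8]{Fu}, the point $a^*$ is proximal, in forward time, to some $a\in X$. Thus for every $K$ the set
\[
\Theta_K=\{n\in\N:\ a^*(n+i)=a(n+i)\text{ for all }|i|\le K\}
\]
is thick.

The open set $(\pi U)^\circ$ is non-empty, and $X_\infty$ is an inverse limit of nilsystems. So there are a nilsystem factor $\phi:X\to Y$ of $X_\infty$ and a non-empty open set $O\subset Y$ with
\begin{equation}\label{O}
\phi^{-1}O\subset U^+\qquad\text{and}\qquad O\subset\phi(U).
\end{equation}

Given $b_1<\cdots<b_n$, an \emph{$n$-tuple of length $l$} will mean a tuple $u=(b_{i_1},\ldots,b_{i_l})$ with $i_1<\cdots<i_l\le n$. Here $l=0$ is allowed. Call $c\in\Z$ an \emph{$n$-model} if for every $P\in\cP$:
\begin{enumerate}
\item[(i)] $T^{\kappa c+P(u)}a\in U$ for all $n$-tuples $u$ of length $r(P)$;
\item[(ii)] $T^{\kappa c+P(u,c,\ldots,c)}\phi(a)\in O$ for all $n$-tuples $u$ of length less than $r(P)$.
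\end{enumerate}
We choose $t$, and then the terms $b_n$, so that an $n$-model exists for every $n\ge0$.

\medskip
\noindent{\bf Step 0.}
By (b) and Theorem \ref{bll}, there is $c$ such that the open set
\[
O'=\bigcap_{P\in\cP}T^{-P(c,\ldots,c)}O
\]
is non-empty. If $0\in\cP$, then $O'\subset O\subset\phi(U)$, and we put $G=U\cap\phi^{-1}O'$. Otherwise we put $G=\phi^{-1}O'$. In both cases $G$ is non-empty and open, so $T^{t+\kappa c}a\in G$ for some $t$.

Replace $a$ and $a^*$ by $T^ta$ and $T^ta^*$. The sets $\Theta_K$ remain thick, $a^*$ is now the indicator function of $A-t$, and $c$ is a $0$-model.

\medskip
\noindent{\bf Step $n+1$.}
Suppose that $b_1<\cdots<b_n$ have been chosen and that an $n$-model exists. Let
\[
V_0=\{x\in X:\ T^{P(u)}x\in U\text{ for all }P\in\cP\text{ and all $n$-tuples $u$ of length }r(P)\}.
\]
This set is open, and (i) says that $T^{\kappa c}a\in V_0$.

Let $q_1,\ldots,q_d$ be the distinct non-zero polynomials $P(u,\cdot)$, where $r(P)\ge1$ and $u$ is an $n$-tuple of length $r(P)-1$. Put $q_0=0$ and $V_1=\cdots=V_d=U$. By (a), the $q_i$ have pairwise non-constant differences. Also by (a), if some $P(u,\cdot)$ is zero, then $V_0\subset U$.

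Let $\cN$ be the set of pairs $(b,\kappa c)$ such that
\[
T^{\kappa c+P(u,c,\ldots,c)}\phi(a)\in O\qquad\text{and}\qquad T^{\kappa c+P(u',b,c,\ldots,c)}\phi(a)\in O
\]
for all $P\in\cP$, all $n$-tuples $u$ of length less than $r(P)$, and all $n$-tuples $u'$ of length less than $r(P)-1$. By Lemma \ref{niltype}(2), $\cN$ is of nil type. With these data, define
\[
R=R(V_0,\ldots,V_d),\qquad R^+=R(V_0^+,\ldots,V_d^+)
\]
as in Theorem \ref{C}. Comparing the definitions, we see that
\begin{equation}\label{next}
\text{if }b\in R\text{ and we set }b_{n+1}=b,\text{ then an $(n+1)$-model exists.}
\end{equation}
Indeed, let $(b,\kappa c')\in\cN$ witness that $b\in R$. The conditions defining $\cN$ are (ii) for $c'$, and the conditions $T^{\kappa c'+q_i(b)}a\in V_i$ give (i).

Let $C$ be the set of $n$-models $c$ with $T^{\kappa c}a\in V_0^+$.

\medskip
\noindent{\bf Claim.} \emph{The set $C$ is syndetic, and $C\subset R^+$.}

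\medskip
By Lemma \ref{niltype}(1), the $n$-models are the visits of a point $(a,y)$ to an open set $V_0\times O_1$ under $T^\kappa\times\tau$, where $\tau$ is a nilrotation. Let $W'$ be the orbit closure of $(a,y)$. It is minimal by Lemma \ref{join}, and it meets $V_0\times O_1$ because an $n$-model exists.

The projection of $W'$ to $X$ is a semi-open map onto a clopen set, and $V_0\cap V_0^+$ is dense in $V_0$. Hence $W'$ meets $(V_0\cap V_0^+)\times O_1$, and so $C$ is syndetic.

Now let $c\in C$. When $b=c$, every condition in the definition of $\cN$ is an instance of (ii). Thus $(c,\kappa c)\in\cN$. Moreover, (ii) and \eqref{O} give $T^{\kappa c+q_i(c)}a\in U^+$ for $1\le i\le d$, and $T^{\kappa c}a\in V_0^+$ by the definition of $C$. Therefore $c\in R^+$, which proves the claim.

\medskip
Choose $K$ with $|P(u)|\le K$ for all $P\in\cP$ and all $n$-tuples $u$ of length $r(P)$. The set $\{b>b_n:\kappa b\in\Theta_K\}$ is thick, where we put $b_0=0$. Its intersection with $C$ is a piecewise syndetic subset of $R^+$. By Theorem \ref{C} this intersection contains a point of $R$, which we take as $b_{n+1}$.

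By \eqref{next}, an $(n+1)$-model exists. Since $b_{n+1}$ is itself an $n$-model and $\kappa b_{n+1}\in\Theta_K$, we have
\[
a^*\big(\kappa b_{n+1}+P(u)\big)=a\big(\kappa b_{n+1}+P(u)\big)=1
\]
for all $P\in\cP$ and all $n$-tuples $u$ of length $r(P)$. This is the conclusion of the proposition for $j=n+1$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Add the zero polynomial to $\cP$ and take $\kappa=1$. Every member of $\mathcal Q$ vanishes at $0$, which gives (a). Every $P(x,\ldots,x)$ vanishes at $0$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(2) $\Rightarrow$ (1). By joint intersectivity, no difference $p_s-p_{s'}$ is a non-zero constant. If some $p_s$ is constant, subtract that constant from all the $p_s$; this only changes $t$. Regard the non-constant $p_s$ as polynomials in one variable, and a zero $p_s$ as a polynomial in no variables. Then (a) and (b) hold, and Proposition \ref{main} applies.

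\medskip
(1) $\Rightarrow$ (2). Choose integers $N_k\ge2^k$ with $N_{k+1}>(N_k+k)^k$, and let $A=\N\cap\bigcup_k[N_k,N_k+k]$. This set is thick. For each fixed $D$, any sufficiently large $u,v\in A$ with $u\le v\le u^D$ lie in the same interval, so that $v-u\le\log_2u$.

Take $t$ and $(b_i)$ as in (1). After discarding finitely many terms, every polynomial $F_s(b_i,\cdot)$ is non-constant. Fix $s,s',i,i'$. For large $j$, the numbers $t+F_s(b_i,b_j)$ and $t+F_{s'}(b_{i'},b_j)$ lie in $A$, and each is bounded by a fixed power of the other. Their difference is therefore $O(\log b_j)$. Hence $F_s(b_i,\cdot)-F_{s'}(b_{i'},\cdot)$ is constant.

As this holds for infinitely many $b_i$, we get $F_s(x,y)=H(y)+p_s(x)$, where $H$ is non-constant, $H(0)=0$, and $H$ does not depend on $s$. The leading coefficient of $H$ is positive because $A\subset\N$.

Suppose that $\deg H\ge2$. Then the gaps of $H(\N)$ tend to infinity, so there is a thick set $A'\subset\N$ along which the distance to $H(\N)$ tends to infinity. For any $t$ and any sequence $(b_i)$, the number $t+p_1(b_1)+H(b_j)$ lies outside $A'$ for large $j$. This contradicts (1), so $H(y)=\kappa y$ with $\kappa\in\N$.

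Finally, apply (1) to the set $M\N$. The numbers $p_s(b_1)$ are then all congruent modulo $M$. Since $M$ is arbitrary, the polynomials $p_s-p_1$ are jointly intersective.
\end{proof}

\begin{remark}\label{shift}
The translation cannot be omitted. For completeness, here is a colouring of the known kind (see \cite{A2}). Give all odd numbers one colour. Colour an even number of $2$-adic valuation $v$ by the parity of $\lfloor\log_2v\rfloor$ together with its binary digit in position $2v$.

Suppose that \eqref{basic} is monochromatic. Then the $b_j$ are even, and along a subsequence their valuations are constant or tend to infinity. In the first case, adding $b_i^2$ to $b_j$ preserves the valuation $v$ and changes the digit in position $2v$. In the second case, for large $j$ the valuation of $b_j+b_i^2$ is twice that of $b_i$. Either way the colour changes.
\end{remark}

\section{Proof of Theorem \ref{C}}\label{S4}

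\subsection{The setting}\

Write $\cN=\{(b,c):\sigma^b\tau^cy_*\in O\}$, where $\sigma,\tau$ are commuting nil-recurrent homeomorphisms of $\Omega$. Put
\[
R=R(V_0,\ldots,V_d),\qquad R^+=R(V_0^+,\ldots,V_d^+).
\]
We show that $R-b_0\in\cF$ for $b_0\in R^+$, and that $R-b_0\in\cF^*$ for $b_0\in R$. The first property moves one time into $R$. The second keeps in $R$ the times that have been moved already.

Both steps start from a pair $(b_0,c_0)\in\cN$ and use the following notation. Let
\[
x_0=T^{c_0}a,\qquad y_0=\sigma^{b_0}\tau^{c_0}y_*\in O,\qquad S=T\times\tau .
\]
Let $W$ be the $S$-orbit closure of $w_0=(x_0,y_0)$. It is minimal by Lemma \ref{join}.

Choose an open neighbourhood $O'$ of $y_0$ and $\varepsilon>0$ such that the $\varepsilon$-neighbourhood of $O'$ lies in $O$. Since $\sigma$ is nil-recurrent, there is $s$ such that
\begin{equation}\label{unif}
\{n:\sigma^ny\in O\}\text{ is }\IP_s^*\text{ for every }y\in O'.
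\end{equation}
For $0\le i\le d$ put
\[
h_i(n)=q_i(b_0+n)-q_i(b_0),\qquad G_i=\{(x,y)\in W:\ T^{q_i(b_0)}x\in V_i,\ y\in O'\}.
\]
The polynomials $h_i$ are distinct and vanish at $0$, and $h_0=0$.

\begin{lemma}\label{witness}
Let $w=(x,y)$ lie in the $S$-orbit of $w_0$, and let $n\in\Z$. If $S^{h_i(n)}w\in G_i$ for all $i$ and $\sigma^ny\in O$, then $b_0+n\in R$.
\end{lemma}

\begin{proof}
Write $w=S^cw_0$. Then $\sigma^{b_0+n}\tau^{c_0+c}y_*=\sigma^ny\in O$, so $(b_0+n,c_0+c)\in\cN$. Also $T^{c_0+c+q_i(b_0+n)}a=T^{q_i(b_0)}T^{h_i(n)}x\in V_i$ for all $i$.
\end{proof}

\subsection{The first step: lifting}\

\begin{lemma}\label{lift}
If $b_0\in R^+$, then $R-b_0\in\cF$.
\end{lemma}

\begin{proof}
Let $c_0$ witness that $b_0\in R^+$. The set
\[
G^+=\{(x,y)\in W:\ T^{q_i(b_0)}x\in V_i^+\text{ for all }i,\ y\in O'\}
\]
is open and contains $w_0$. Let $\pi_W:W\to W_\infty$ be the maximal $\infty$-step pro-nilfactor of $W$.

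Take $(x,y)\in G^+$ and $0\le i\le d$. By the definition of $V_i^+$ there is $x'$ with $(x,x')\in\RP(X)$ and $T^{q_i(b_0)}x'\in V_i$. By Lemma \ref{join}, $(x',y)\in G_i$ and $\pi_W(x',y)=\pi_W(x,y)$. Thus $\pi_WG^+\subset\pi_WG_i$ for every $i$. As $\pi_W$ is semi-open,
\begin{equation}\label{common}
\bigcap_{i=0}^d(\pi_WG_i)^\circ\ne\emptyset .
\end{equation}

Fix $r'$, and let $r$ be given by Lemma \ref{ip}(1) for $s$ and $r'$. Let $\Lambda$ be the set of $\lambda>0$ such that the polynomials $h_i(\lambda x)$ and $h_j(x)$ coincide for some $i\ne j$. Comparing leading coefficients shows that $\Lambda$ is finite, and $1\notin\Lambda$.

Let $M$ be the $\IP_r$ set generated by $K,K^2,\ldots,K^r$, where $K\ge2$ is an integer. A quotient of two elements of $M$ is at least $K/2$, or at most $2/K$, or within $2/K$ of $1$. Choose $K$ so large that no such quotient lies in $\Lambda$. For $m,m'\in M$, the polynomials $h_i(mx)$ and $h_j(m'x)$ can then coincide only when $i=j$.

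We may therefore assign the open set $G_i$ to each polynomial $h_i(mx)$, $m\in M$, without ambiguity. By \eqref{common} and Theorem \ref{qiu}, applied to $(W,S)$, there are $n\in\Z$ and $w=(x,y)\in W$ such that
\[
S^{h_i(mn)}w\in G_i\qquad\text{for all }0\le i\le d\text{ and }m\in M.
\]
These conditions are open, so $w$ can be taken in the orbit of $w_0$. The condition for $i=0$ gives $y\in O'$.

The set $nM$ is an $\IP_r$ set. By \eqref{unif} and the choice of $r$, it contains an $\IP_{r'}$ set whose elements $n'$ all satisfy $\sigma^{n'}y\in O$. By Lemma \ref{witness}, this $\IP_{r'}$ set lies in $R-b_0$. Since $r'$ was arbitrary, $R-b_0\in\cF$.
\end{proof}

\subsection{The second step: recurrence}\

\begin{lemma}\label{rec}
If $b_0\in R$, then $R-b_0\in\cF^*$. If $b_0\in R^+$, then $R^+-b_0\in\cF^*$.
\end{lemma}

\begin{proof}
The second assertion is the first one for the open sets $V_i^+$. So let $c_0$ witness that $b_0\in R$. Then $G=\bigcap_iG_i$ is open and contains $w_0$. Apply Theorem \ref{phj} to $(W,S)$, $G$ and the polynomials
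\[
(v_1,\ldots,v_s)\longmapsto h_i(v_\beta),\qquad 0\le i\le d,\quad\emptyset\ne\beta\subset\{1,\ldots,s\},
\]
and let $r$ be the resulting number. We show that $R-b_0$ is $\IP^*_{rs}$.

Let $E$ be an $\IP_{rs}$ set, and arrange its generators as $r$ vectors in $\Z^s$. We obtain a sum $v=(v_1,\ldots,v_s)$ of some of these vectors, and a point $w=(x,y)\in G$, with
\[
S^{h_i(v_\beta)}w\in G\subset G_i\qquad\text{for all }i\text{ and }\beta .
\]
As before, $w$ can be taken in the orbit of $w_0$.

The numbers $v_1,\ldots,v_s$ are sums over disjoint sets of generators of $E$, so every $v_\beta$ lies in $E$. Since $y\in O'$, \eqref{unif} provides $\beta$ with $\sigma^{v_\beta}y\in O$. By Lemma \ref{witness}, $v_\beta\in R-b_0$.
\end{proof}

\subsection{Completion of the proof}\

\begin{lemma}\label{finite}
For every finite $F\subset R^+$, the set $\{n:F+n\subset R\cap R^+\}$ is syndetic.
\end{lemma}

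\begin{proof}
Suppose that $F+n\subset R^+$ and $F'+n\subset R$, where $F'$ is a proper subset of $F$. This holds for $n=0$ and $F'=\emptyset$ when $F\neq\emptyset$. Take $f\in F\setminus F'$. By Lemma \ref{lift}, $R-(f+n)\in\cF$. By Lemmas \ref{rec} and \ref{ip}(2),
\[
\bigcap_{g\in F}\big(R^+-(g+n)\big)\cap\bigcap_{g\in F'}\big(R-(g+n)\big)\in\cF^* .
\]
These two sets have a common element $n'$. Then $F+n+n'\subset R^+$ and $(F'\cup\{f\})+n+n'\subset R$.

After $|F|$ such steps we have an integer $n$ with $F+n\subset R\cap R^+$. By Lemma \ref{rec} again, the set of $n'$ with $F+n+n'\subset R\cap R^+$ belongs to $\cF^*$. It is syndetic by Lemma \ref{ip}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We follow the counting argument of \cite[Section 2.1]{GKLMRR}. Suppose that $R^+\setminus R$ is piecewise syndetic. Then there are $\ell\in\N$ and arbitrarily long intervals $J$ such that every subinterval of $J$ of length $\ell$ meets $R^+\setminus R$.

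Among all intervals $I\subset\Z$ of length $\ell$, choose one for which $F=R^+\cap I$ has the largest cardinality. By Lemma \ref{finite}, there is $n$ such that $F+n\subset R\cap R^+$ and $I+n$ lies in one of the intervals $J$. Then $R^+\cap(I+n)$ contains $F+n$ and also a point outside $R$. It therefore has more than $|F|$ elements, contrary to the choice of $I$.
\end{proof}

\end{document}
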